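\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
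\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Higher commuting varieties for nilpotent radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fu$ be the Lie algebra of a maximal unipotent subgroup of an almost simple group $G$, in characteristic zero or larger than twice the Coxeter number. We prove that, outside type $A_2$, the variety of commuting triples in $\fu$ has dimension $3\sum_i\lfloor d_i/2\rfloor$, where the $d_i$ are the degrees of the Weyl group. For special linear and symplectic groups, and for orthogonal groups of large rank, we find the dimension for all longer tuples as well. There are companion formulas for the symplectic and orthogonal nilpotent cones. These results give the Krull dimensions of the cohomology rings of the corresponding Frobenius kernels.
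\end{abstract}

\maketitle

\section*{Introduction}
Fix an almost simple algebraic group $G$ over an algebraically closed field $k$, together with a Borel subgroup $B$ and its unipotent radical $U$. We write $\fg\supseteq\fb\supseteq\fu$ for the Lie algebras and $\cN\subseteq\fg$ for the nilpotent cone. This paper is about the dimensions of the commuting varieties
\[ \cC_r(X):=\{(x_1,\ldots,x_r)\in X^r \ ; \ [x_i,x_j]=0 \text{ for all } i,j\} \]
for $X=\fu$ and $X=\cN$, and of the variety $\A(r,\fu)$ of $r$-dimensional abelian subalgebras of $\fu$. When $\Char(k)$ is at least the Coxeter number $h$, the first two are the Krull dimensions of the cohomology rings of the Frobenius kernels $B_{(r)}$ and $G_{(r)}$, see \cite{SFB,So}.

Most earlier work concerns pairs. Premet \cite{Pr} showed that $\cC_2(\cN)$ has pure dimension $\dim G$. Extending results of Goodwin and R\"ohrle \cite{GR}, Farnsteiner \cite{Fa} proved in good characteristic that $\dim\cC_2(\fu)$ is the sum of $\dim B$ and the modality of $B$ on $\fu$. For longer tuples, Ngo \cite{Ng} gave lower bounds in the classical types and treated rank two. Levy, Ngo and \v{S}ivic \cite{LNS} found $\dim\cC_r(\cN)$ for $\GL_n$ and $r\ge7$, and announced a formula for $\Sp_{2n}$ with $n$ and $r$ large.

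It turns out that commuting triples in $\fu$ obey one closed formula in all types. Let $d_1,\ldots,d_\ell$ be the degrees of the Weyl group $W$, and put
\[ \nu:=\sum_{i=1}^\ell\Big\lfloor\frac{d_i}{2}\Big\rfloor .\]
This is the number of positive roots of odd height. Its values are
\[ \begin{array}{c|cccccccc}
 & A_n & B_n,\,C_n & D_n & E_6&E_7&E_8&F_4&G_2\\ \hline
\nu & \lfloor (n+1)^2/4\rfloor & n(n+1)/2 & \lfloor n^2/2\rfloor & 20&35&64&14&4
\end{array}\]

\begin{thmA} Let $\Char(k)$ be zero or larger than $2h$, and let $G$ not be of type $A_2$.
\begin{enumerate}
\item We have $\dim\cC_3(\fu)=3\nu$.
\item For $r\ge3$ we have $\dim\cC_r(\fu)\le r\nu$, with equality in types $A$ and $C$.
\item For $r\ge4$ we have $\dim\cC_r(\cN)\le\frac{r+1}{2}\dim B$. Equality holds in type $C_n$, so that $\dim\cC_r(\cN)=(r+1)\binom{n+1}{2}$ in that case.
\end{enumerate}
\end{thmA}

\noindent
Type $A_2$ is a true exception. There $\cC_r(\fu)$ is the product of $k^r$ and the variety of $(2\times r)$-matrices of rank at most one, and has dimension $2r+1$.

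For orthogonal groups the bounds in (2) and (3) have the correct leading term as the rank grows. We can make them exact.

\begin{thmB} There is an absolute constant $n_0$ with the following property. Let $\fg=\fso_{2n+\varepsilon}$, where $\varepsilon\in\{0,1\}$ and $n\ge n_0$, and let $\Char(k)$ be zero or larger than $2h$. Then
\begin{align*}
\dim\cC_r(\fu)&=r\tbinom n2+\varepsilon(n+r-1) && (r\ge4),\\
\dim\cC_r(\cN)&=(r+1)\tbinom n2+\varepsilon(2n+r-1) && (r\ge5).
\end{align*}
\end{thmB}

\begin{cor*} Let $\Char(k)>2h$, and let $G$ not be of type $A_2$.
\begin{enumerate}
\item The rings $\mathrm{H}^{\rm ev}(U_{(3)},k)$ and $\mathrm{H}^{\rm ev}(B_{(3)},k)$ have Krull dimension $3\nu$. More generally, each of the above formulas for $\cC_r(\fu)$ gives the Krull dimension for $U_{(r)}$ and $B_{(r)}$, and each formula for $\cC_r(\cN)$ gives that for $G_{(r)}$.
\item If $G$ has rank at least $2$, then $\dim\A(3,\fu)=3\nu-9$. In types $A$ and $C$ we have $\dim\A(r,\fu)=r(\nu-r)$ for $3\le r\le\nu$.
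\end{enumerate}
Part {\rm (2)} also holds in characteristic zero.
\end{cor*}

The proofs do not require a description of the irreducible components. Given a component of $\cC_r(\fu)$, let $\delta_s$ be the number of parameters left for the $s$-th entry once the earlier entries are chosen. We prove, without case distinctions, that
\[ 2\delta_2\le\dim B \qquad\text{and}\qquad \delta_1+\delta_3\le\dim B.\]
The first inequality sharpens the method of \cite{LNS}, which studies the elements $y$ commuting with $x$ for which $x+ky\subseteq\overline{G.x}$. For the second, a character sum reduces the problem to bounding the degeneracy loci of the Kirillov form of a nilpotent centralizer. We bound these by lifting to $\fg[[t]]$, using the Jacobian computation of Goresky, Kottwitz and MacPherson \cite{GKM} and a flatness theorem of Bouthier, Kazhdan and Varshavsky \cite{BKV}. The idea of applying that theorem to the lifts of a nilpotent orbit comes from Yun's work \cite{Yu} on the Kazhdan--Lusztig map.

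Sections 1--3 establish the two inequalities, which give the upper bounds of Theorem A when all $d_i$ are even. Section 4 treats the remaining types, and Section 5 contains the proof of Theorem B. We do not determine $\dim\cC_3(\cN)$, and for $r\ge4$ the cases not listed above only receive the upper bounds of Theorem A.

\section{Preliminaries}
Via a Chevalley basis, $\cC_r(\fu)$ and $\cC_r(\cN)$ are geometric fibers of schemes of finite type over $\mathbb{Z}$. Their dimensions depend only on the characteristic, and the value in characteristic zero is the value for almost all primes. In Sections 1--5 we may therefore assume that
\[ k=\overline{\FF}_p, \qquad p>2h.\]
We also allow $G=\GL_n$, with $h=n$. In all cases $\ell$ is the rank of $G$, the order of $W$ is invertible in $k$, the orbit maps of $G$ on $\fg$ are separable, and $\fg$ has a non-degenerate invariant symmetric form $\langle\,,\rangle$. A \emph{general} point is one in a suitable dense open subset.

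\subsection{Nilpotent elements}
Let $x\in\cN$ and $\cO:=G.x$. A cocharacter $\lambda$ associated with $x$ defines a grading $\fg=\bigoplus_{|i|\le2h-2}\fg(i)$ with $x\in\fg(2)$. By \cite{Mc}, $x$ and $\lambda$ come from a homomorphism $\SL_2\lra G$. All weights are smaller than $p$, so $\fg$ is a direct sum of simple $\SL_2$-modules $L(s)$ of dimension $s+1$. Their multiplicities $z_s$ are the same as in characteristic zero. We write
\[ \fz:=C_\fg(x)=\bigoplus_{s\ge0}\fz(s), \qquad \fz_+:=\bigoplus_{s\ge1}\fz(s).\]
Then $\dim\fz(s)=z_s$, and
\[ T_x\cO=[\fg,x]=\fz^\perp, \qquad \fz\cap[\fg,x]=\fz_+ .\]
The parabolic subgroup $P$ with Lie algebra $\fp:=\fg(\ge0)$ contains $C_G(x)$, and $[\fp,x]=\fg(\ge2)$. Moreover $\dim(\cO\cap\fu)=\frac12\dim\cO$. See \cite[\S\S2,5,10]{Ja} for these facts. We attach three numbers to $x$:
\[ \kappa(x):=\tfrac12\dim\cO=\sum_s\tfrac s2z_s,\quad w(x):=\tfrac12z_1+\sum_{s\ge2}z_s,\quad \theta(x):=z_0-z_2+z_4-\cdots .\]
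Note that $w(x)\le\kappa(x)$. We also let $m(x)$ be the number of Jordan blocks of $x$ if $G=\GL_n$, and put $m(x):=0$ if $G$ is almost simple.

If $\fg=\mathfrak{gl}(V)$ or $\fso(V)$, then $m_i$ denotes the number of Jordan blocks of size $i$, and $D:=m_3-m_1+m_7-m_5+\cdots$.

\begin{Lemma}\label{Pre1} Let $x\in\cN$.
\begin{enumerate}
\item We have $w(x)=\frac14(\dim\fg-\theta(x))-\sum_s\beta_sz_s$, with constants satisfying $\beta_s=0$ for $s\le4$, $\beta_5=\frac12$, and $\beta_s\ge1$ for $s\ge6$.
\item We have $\theta(x)\ge-\ell$, and hence $w(x)\le\frac12\dim B$.
\item For $\mathfrak{gl}(V)$ we have $\theta(x)=D^2$. For $\fso(V)$ we have $2\theta(x)=D^2-\dim V+2\sum_{i\ \rm even}im_i$.
\end{enumerate}
\end{Lemma}

\begin{proof} (1) follows by comparing the contributions of each $L(s)$.

The integer $\theta(x)$ equals $\sum_i(-1)^i\dim\fg(2i)$. It may thus be computed over $\mathbb{C}$, where it is the trace of $\lambda(\sqrt{-1})$ on $\fg$. The trace of this element on $V$ is $-D$, which gives (3). It acts on the reductive algebra $\bigoplus_i\fg(2i)$ of rank $\ell$ by an automorphism of order at most two. The dimension of the $(-1)$-eigenspace of such an automorphism exceeds that of the fixed space by at most $\ell$, see \cite{KR}. This gives (2). \end{proof}

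The orbit $\cO$ carries the symplectic form defined by $\omega_x([a,x],v):=\langle a,v\rangle$. For $y,y'\in\fz_+$ we can write $y=[a,x]$ with $a\in\fg(\ge-1)$. Hence $\omega_x(y,y')$ depends only on the components of $y,y'$ in $\fz(1)$. On $\fz(1)$ the form $\omega_x$ is non-degenerate, because the isotypic components of $\fg$ are mutually orthogonal. The maximal $\omega_x$-isotropic subspaces of $\fz_+$ are therefore the spaces
\begin{equation}\label{eq:w} \fw=\Lambda\oplus\fz(\ge2), \qquad \Lambda\subseteq\fz(1)\ \text{Lagrangian}. \end{equation}
They have dimension $w(x)$. Part (1) of the next result is the familiar isotropy of orbital varieties. We include a proof that works in characteristic $p$.

\begin{Lemma}\label{Pre2} Let $\cO$ be a nilpotent orbit.
\begin{enumerate}
\item If $X\subseteq\cO\cap\fu$ is an irreducible subvariety, then $T_xX$ is $\omega_x$-isotropic for general $x\in X$.
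\item Let $x\in\cO$, and let $Z\subseteq\fz$ be an irreducible closed cone with $x+Z\subseteq\overline{\cO}$. Then $Z\subseteq\fz_+$, and $T_yZ$ is $\omega_x$-isotropic for general $y\in Z$. In particular, $\dim Z\le w(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof} (1) The equivariant morphism $\cO\lra G/P$ sends a dense open subset of $X$ into a single $B$-orbit. If $x$ lies in this subset and $\fp$ is its parabolic subalgebra, then
\[ T_xX\subseteq\fu\cap[\fb+\fp,x]=[\fb,x]+(\fu\cap[\fp,x]).\]
The right-hand side is isotropic, as $\langle\fb,\fu\rangle=0$ and $\langle\fp,[\fp,x]\rangle=0$.

(2) For $y\in Z$ the line $x+ky$ lies in $\overline{\cO}$, so $y\in T_x\cO\cap\fz=\fz_+$. Choose $B$ with $\fg(\ge1)\subseteq\fu$ and apply (1) to $X:=(x+Z)\cap\cO$. For general $y\in Z$ and all but finitely many $c\in k$, the space $T_{x+cy}X=T_yZ$ is isotropic for $\omega_{x+cy}$. This closed condition then holds for $c=0$ as well. \end{proof}

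\subsection{Increments}
Let $r\ge3$. We call $Y\subseteq\cC_r(\cN)$ \emph{admissible} if it is closed, irreducible and stable under the natural action of $\GL_r$. The irreducible components of $\cC_r(\fu)$ and $\cC_r(\cN)$ are admissible. An admissible $Y$ is stable under all $(r\times r)$-matrices, so its projection $Y_s$ to the first $s$ entries can be identified with $Y\cap(\fg^s\times\{0\})$ and is closed. With $\dim Y_0=0$, we put
\[ \delta_s:=\dim Y_s-\dim Y_{s-1}, \qquad Z_x:=\{y\in\fg \ ; \ (x,y)\in Y_2\}\quad(x\in Y_1).\]
Thus $\dim Y=\sum_s\delta_s$, and $\dim Z_x=\delta_2$ for general $x\in Y_1$.

\begin{Lemma}\label{Pre3} Let $Y$ be admissible and $x\in Y_1$.
\begin{enumerate}
\item We have $\delta_1\ge\delta_2\ge\cdots\ge\delta_r$.
\item $Z_x\subseteq\fz$ is a closed cone with $x+Z_x\subseteq Y_1$, and $\delta_2+\delta_3\le\dim\cC_2(Z_x)$.
\item For every $y\in Z_x$ we have $\delta_3\le\dim(T_yZ_x\cap C_\fg(y))$.
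\end{enumerate}
\end{Lemma}

\begin{proof} (1) In the function field of $Y$, the number $\delta_{s+1}$ is the transcendence degree of $k(x_1,\ldots,x_{s+1})$ over $k(x_1,\ldots,x_s)$. It is at most that of $k(x_2,\ldots,x_{s+1})$ over $k(x_2,\ldots,x_s)$, which is $\delta_s$ by symmetry.

(2) The first assertions follow from $\GL_r$-stability. The fiber of $Y_3\lra Y_1$ over $x$ has dimension at least $\delta_2+\delta_3$ and lies in $\cC_2(Z_x)$.

(3) The fiber of $Y_3\lra Y_2$ over $(x,y)$ has dimension at least $\delta_3$. Each of its elements $z$ commutes with $y$ and satisfies $y+kz\subseteq Z_x$. \end{proof}

\section{Formal arcs}
Let $x\in\cN$. A subspace $\fv\subseteq\fz$ is \emph{subordinate} to $\xi\in\fz^*$ if $\xi([\fv,\fv])=0$. We will show that few linear forms have a large subordinate subspace in $\fz_+$.

\begin{Proposition}\label{Arc1} Let $\Sigma\subseteq\fz^*$ be irreducible and locally closed. If every $\xi\in\Sigma$ has a subordinate subspace $\fv\subseteq\fz_+$ of dimension $j$, then
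\[ j\le\dim B-\kappa(x)-m(x)+\codim\Sigma .\]
\end{Proposition}

\begin{Remark} We have $\dim B-\kappa(x)=\frac12(\dim\fz+\ell)$. For almost simple $G$ and dense $\Sigma$, the estimate is thus the one predicted by Elashvili's formula for the index of $\fz$, cf.\ \cite{CM}. That formula is not used here. \end{Remark}

Put $R:=k[[t]]$ and $F:=k((t))$, with valuation $\val$. Let $\ft$ be the Lie algebra of a maximal torus, $\chi:\fg\lra k^\ell$ the adjoint quotient, and $\Delta\in k[\fg]^G$ the invariant whose restriction to $\ft$ is the product of all roots. We shall use the following result, which is valid whenever $|W|$ is invertible in $k$.

\medskip
\noindent
{\bf Flatness Theorem} (\cite[Thm.\ 3.4.7]{BKV}). {\it For $N\ge1$, let $I_N\subseteq\fg(R/t^N)$ be the space of elements with constant term in $\fb$. The morphism $I_N\lra(R/t^N)^\ell$ induced by $\chi$ is flat.}
\medskip

We also need the twisted Cartan subalgebras of \cite[\S4]{GKM}. Let $\sigma\in W$ have order $e$, and let $\zeta$ be a primitive $e$-th root of unity. Then $\ft_\sigma\subseteq\ft[[t^{1/e}]]$ denotes the fixed space of the composite of $\sigma$ and $t^{1/e}\mapsto\zeta t^{1/e}$. It has an $R$-basis $t^{a_1}v_1,\ldots,t^{a_\ell}v_\ell$, where the $v_i\in\ft$ are eigenvectors of $\sigma$ and $0\le a_i<1$. The invariant form pairs the exponent $0$ with itself, and an exponent $a\ne0$ with $1-a$. Writing $c_\sigma:=\ell-\dim\ft^\sigma$ and denoting dual lattices by $^\vee$, we get
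\begin{equation}\label{eq:c} 2\textstyle\sum_ia_i=c_\sigma=\dim_k\ft_\sigma^\vee/\ft_\sigma. \end{equation}
If $X\in\fg(R)$ and $\Delta(X)\ne0$, then $\chi(X)=\chi(\gamma)$ for some $\sigma\in W$ and $\gamma\in\ft_\sigma$, see \cite{GKM}. We then say that $X$ has \emph{type} $\sigma$.

\begin{Lemma}\label{Arc2} Let $X\equiv x+tx'\pmod{t^2}$ have type $\sigma$, and put $d:=\val\Delta(X)$. If $\fv\subseteq\fz_+$ is subordinate to $\xi:=\langle x',\cdot\rangle|_\fz$, then $\dim\fv\le\frac12(d+c_\sigma)$. \end{Lemma}

\begin{proof} Let $L:=\fg(R)$, and let $\fa\subseteq L$ be the centralizer of $X$. It is a direct summand of rank $\ell$. Over a separable closure of $F$, some $g\in G$ conjugates $X$ to $\gamma\in\ft_\sigma$. Since $C_G(\gamma)$ is the maximal torus, the isometric embedding $\iota:z\mapsto g.z$ of $\fa$ does not depend on the choice of $g$. By Galois descent it takes values in $\ft_\sigma\otimes_RF$. As $\chi(\iota z)=\chi(z)$ is integral and $\chi|_\ft$ is finite, we have $\iota\fa\subseteq\ft_\sigma$. Put $\mu:=\dim_k\ft_\sigma/\iota\fa$. By \eqref{eq:c}, $\dim_k\fa^\vee/\fa=c_\sigma+2\mu$.

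The determinant of $\ad X$ on $\fa^\perp\subseteq L$ has valuation $d$. Since $L$ is self-dual,
\[ [X,L]/[X,\fa^\perp]\cong L/(\fa\oplus\fa^\perp)\cong\fa^\vee/\fa .\]
Hence $\fa^\perp/[X,L]$, the torsion submodule of $L/[X,L]$, has length $d-c_\sigma-2\mu$. By the theory of elementary divisors, the kernel of $\ad X$ on $L/t^2L$ has dimension at most $2\ell+d-c_\sigma-2\mu$. On the other hand, this kernel has dimension $\dim\fz+\dim\fr$, where
\[ \fr:=\{u\in\fz \ ; \ [x',u]\in[x,\fg]\}.\]
As $[x,\fg]=\fz^\perp$, the space $\fr$ is the radical of the form $\xi([\,,])$ on $\fz$. The subspace $\fv+\fr$ is isotropic for this form, whence
\[ \dim(\fv+\fr)\le\tfrac12(\dim\fz+\dim\fr)\le\ell+\tfrac12(d-c_\sigma)-\mu .\]
The map $z\mapsto z(0)$ sends $\fa$ to $\fr$. If $z(0)\in\fv$, then $z(0)$ is nilpotent, so $\iota z$ has constant term zero. The constant terms of the elements of $\iota\fa$ form a subspace of $\ft^\sigma$ of codimension at most $\mu$. Therefore
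\[ \dim\fr/(\fr\cap\fv)\ge\ell-c_\sigma-\mu .\]
Subtracting this inequality from the preceding one proves the lemma. \end{proof}

The next lemma is a variant of the codimension formula of \cite{GKM}.

\begin{Lemma}\label{Arc3} Let $S$ be the set of $\gamma\in\ft_\sigma$ with $\val\Delta(\gamma)=d$ and, if $G=\GL_n$, with $\val\det\gamma\ge m(x)$. For $N>2d+2\ell$, the image of $\chi(S)$ in $(R/t^N)^\ell$ is constructible of codimension at least $\frac12(d+c_\sigma)+m(x)$. \end{Lemma}

\begin{proof} Membership in $S$ depends only on $\chi(\gamma)$ modulo $t^N$, and the image $S_N$ of $S$ in $\ft_\sigma/t^N\ft_\sigma$ is locally closed. For $\GL_n$, the module $\ft_\sigma$ is a product of rings $k[[t^{1/e_i}]]$, one for each cycle of $\sigma$, and $\val\det\gamma$ is the sum of the normalized valuations of the components of $\gamma$. In all cases we thus have $\dim S_N\le N\ell-m(x)$.

In the basis $(t^{a_i}v_i)$, the map $\chi:\ft_\sigma\lra R^\ell$ is polynomial over $R$. The Jacobian of $\chi|_\ft$ is a non-zero multiple of the product of the positive roots. By \eqref{eq:c}, the Jacobian of our map at $\gamma\in S$ has valuation $j_0:=\frac12(d+c_\sigma)\le N/2$. The vectors $v$ with $\mathrm{d}\chi_\gamma(v)\equiv0\pmod{t^N}$ lie in $t^{N-j_0}\ft_\sigma$, and modulo $t^N$ they form a space of dimension $j_0$. Taylor's formula gives $\chi(\gamma+v)\equiv\chi(\gamma)\pmod{t^N}$ for these $v$. So all non-empty fibers of $S_N\lra(R/t^N)^\ell$ have dimension at least $j_0$. \end{proof}

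\begin{proof}[Proof of Proposition \ref{Arc1}] Let $\Omega$ be the set of all $X\in\fg(R)$ such that $X\equiv x+tx'\pmod{t^2}$ with $\langle x',\cdot\rangle|_\fz\in\Sigma$. It is Zariski dense in $\fg(F)$, so $d:=\min_{X\in\Omega}\val\Delta(X)$ is finite. Fix $N>2d+2\ell$. The image $\Omega_N$ of $\Omega$ in $\fg(R/t^N)$ is irreducible of dimension $(N-1)\dim\fg-\codim\Sigma$, and $\val\Delta=d$ on a dense open subset. Hence there is $\sigma\in W$ such that the elements of $\Omega$ of type $\sigma$ with $\val\Delta=d$ have dense image in $\Omega_N$. Applying Lemma \ref{Arc2} to one of them, we get
\[ j\le\tfrac12(d+c_\sigma).\]
For $\GL_n$, every $X\in\Omega$ satisfies $\val\det X\ge\dim\ker x=m(x)$. So if $A\subseteq(R/t^N)^\ell$ is the constructible set of Lemma \ref{Arc3}, then $\Omega':=\Omega_N\cap\chi^{-1}(A)$ is constructible and dense in $\Omega_N$.

The variety $H:=\{g\in G \ ; \ g.x\in\fu\}$ has dimension $\kappa(x)+\dim\fz$. The fibers of the action map
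\[ H\times\Omega'\lra I_N\cap\chi^{-1}(A)\]
have dimension at most $\dim\fz$. Since $\dim I_N=\dim B+(N-1)\dim\fg$, the codimension of $I_N\cap\chi^{-1}(A)$ in $I_N$ is at most $\dim B-\kappa(x)+\codim\Sigma$. By the Flatness Theorem and Lemma \ref{Arc3}, it is at least $\frac12(d+c_\sigma)+m(x)\ge j+m(x)$. \end{proof}

\section{Commuting varieties of nilpotent elements}
\subsection{Commuting pairs in a centralizer}
Let $x\in\cN$. For a subspace $\fw\subseteq\fz_+$, we let $\Sigma_\rho(\fw)$ be the locally closed set of those $\xi\in\fz^*$ for which the form $\xi([\,,])$ has rank $\rho$ on $\fw$. We only consider values of $\rho$ for which this set is non-empty.

\begin{Lemma}\label{Cv1} Put $\tau:=\dim B-\kappa(x)-m(x)$, and let $\fw\subseteq\fz_+$ be a subspace.
\begin{enumerate}
\item We have $\dim\fw-\frac\rho2-\codim\Sigma_\rho(\fw)\le\tau$.
\item If $Z\subseteq\fw$ is closed and non-empty, then $\dim\cC_2(Z)\le\dim Z+\tau$.
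\item We have $\dim\cC_2(\fw)\le\max_\rho\big(2\dim\fw-\rho-\codim\Sigma_\rho(\fw)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof} (1) Each $\xi\in\Sigma_\rho(\fw)$ has a subordinate subspace of $\fw$ of dimension $\dim\fw-\frac\rho2$. Apply Proposition \ref{Arc1} to the components of $\Sigma_\rho(\fw)$.

(2) Let $\FF_q$ run through the finite fields over which all our data, including the components of $\cC_2(Z)$, are defined. For a non-trivial additive character $\psi$ of $\FF_q$, orthogonality gives
\[ |\cC_2(Z)(\FF_q)|=q^{-\dim\fz}\sum_{\xi\in\fz^*(\FF_q)}\ \sum_{y,z\in Z(\FF_q)}\psi(\xi([y,z])).\]
Let $M_\xi$ be the complex matrix with entries $\psi(\xi([y,z]))$, where $y,z\in\fw(\FF_q)$. The $(y,y')$-entry of $M_\xi M_\xi^*$ is $q^{\dim\fw}$ if $y-y'$ lies in the radical of $\xi([\,,])|_\fw$, and is zero otherwise. For $\xi\in\Sigma_\rho(\fw)$, the operator norm of $M_\xi$ is therefore $q^{\dim\fw-\rho/2}$, and the inner sum has absolute value at most $|Z(\FF_q)|\,q^{\dim\fw-\rho/2}$. By (1), $|\cC_2(Z)(\FF_q)|=O(q^{\dim Z+\tau})$. The Lang--Weil estimate \cite{LW} now yields the claim.

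(3) For $Z=\fw$ the inner sum equals $q^{2\dim\fw-\rho}$, and we conclude in the same way. \end{proof}

\subsection{The dimension estimates}

\begin{Theorem}\label{Cv2} Let $Y\subseteq\cC_r(\cN)$ be admissible, and let $x\in Y_1$ be general.
\begin{enumerate}
\item We have $\delta_1\le2\kappa(x)$, \ $\delta_2\le w(x)$, \ and \ $\delta_3\le\dim B-\kappa(x)-m(x)$.
\item If $Y\subseteq\cC_r(\fu)$, then $\delta_1\le\kappa(x)$, and $Z_x$ lies in a space $\fw$ as in \eqref{eq:w}. If in addition $\delta_2=w(x)$, then
\[ \dim Y_3\le\kappa(x)+2w(x)-\rk(\ad y|_\fw)\qquad\text{for all } y\in\fw.\]
\end{enumerate}
\end{Theorem}

\begin{proof} There are finitely many nilpotent orbits, so $\cO=G.x$ meets $Y_1$ in a dense open subset. This gives both bounds for $\delta_1$.

(1) By Lemma \ref{Pre3}(2), Lemma \ref{Pre2}(2) applies to the components of $Z_x$. Thus $Z_x\subseteq\fz_+$ and $\delta_2\le w(x)$. Lemma \ref{Cv1}(2) now gives $\delta_2+\delta_3\le\dim\cC_2(Z_x)\le\delta_2+\tau$.

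(2) We have $Z_x\subseteq T_xY_1\cap\fz_+$, and this space is $\omega_x$-isotropic by Lemma \ref{Pre2}(1). So it lies in some $\fw$. If $\delta_2=w(x)$, then $Z_x=\fw$, and Lemma \ref{Pre3}(3) gives $\delta_3\le w(x)-\rk(\ad y|_\fw)$. \end{proof}

\begin{Corollary}\label{Cv3} We have $\dim\cC_3(\fu)\le\frac32\dim B$, and $\dim\cC_r(\cN)\le\frac{r+1}2\dim B$ for $r\ge4$. \end{Corollary}

\begin{proof} For any admissible $Y$ and $s\ge2$ we have $\delta_s\le w(x)\le\frac12\dim B$. For a component of $\cC_3(\fu)$, the theorem also gives $\delta_1+\delta_3\le\dim B$. For a component of $\cC_r(\cN)$, it gives $\delta_1+\delta_3+\delta_4\le2\dim B$, and there are $r-3$ further increments. \end{proof}

\section{Almost simple groups}
Since $\dim B=\sum_id_i$, Corollary \ref{Cv3} proves the following result when all degrees are even.

\begin{Proposition}\label{Asg1} If $G$ is almost simple and not of type $A_2$, then $\dim\cC_3(\fu)\le3\nu$. \end{Proposition}

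It remains to consider type $A$, type $D_n$ with $n\ge5$ odd, and type $E_6$. In each case we assume that $Y$ is a component of $\cC_3(\fu)$ with $\dim Y>3\nu$, and take $x$ and $\fw=\Lambda\oplus\fz(\ge2)$ as in Theorem \ref{Cv2}. In the classical cases, $V_i\cong k^{m_i}$ denotes the multiplicity space of the Jordan blocks of size $i$.

\subsection{Special linear groups}
We may replace $G$ by $\GL_n$, so that $\nu=\lfloor n^2/4\rfloor$ and $\dim B=\binom{n+1}2$. Write
\[ \tfrac n2-m(x)-\tfrac D2=\sum_if_im_i .\]
Here $f_1=f_2=f_3=0$, $f_4=1$, $f_5=2$, and $f_i\le\frac{i-1}2<i-3$ for $i\ge6$. Theorem \ref{Cv2} and Lemma \ref{Pre1} give
\[ \dim Y\le\dim B-m(x)+w(x)=\frac{3n^2+1-(D-1)^2}{4}+\sum_if_im_i-\sum_s\beta_sz_s .\]
The endomorphisms of a single block of size $i$ form the module $L(0)\oplus L(2)\oplus\cdots\oplus L(2i-2)$, which contributes at least $i-3$ to $\sum_s\beta_sz_s$. Hence $\sum_if_im_i\le\sum_s\beta_sz_s$, and equality forces $m_i=0$ for $i\ge6$.

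Since $D\equiv n\pmod2$, the assumption $\dim Y>3\nu$ implies that $D=1$, that $\dim Y=3\nu+1$, and that all of the above estimates are equalities. In particular, $\delta_2=w(x)$ and $m_3\ge1$. A block of size $4$ or $5$, together with one of size $3$, would produce a further constituent $L(5)$ or $L(6)$. So $x$ has Jordan type $(3^{a+1},2^b,1^a)$ for some $a,b\ge0$. It follows that
\[ w(x)=\nu,\qquad\kappa(x)=\nu+\tfrac12z_3+z_4=\nu+b(a+1)+(a+1)^2 .\]
By Theorem \ref{Cv2}(2), we reach a contradiction once we find $y\in\fw$ with
\begin{equation}\label{eq:A} \rk(\ad y|_\fw)\ge b(a+1)+(a+1)^2. \end{equation}

Put $H_{ij}:=\Hom(V_i,V_j)\oplus\Hom(V_j,V_i)$. Then
\[ \fz(1)=H_{12}\oplus H_{23},\quad\fz(2)=\End V_2\oplus\End V_3\oplus H_{13},\quad\fz(3)=H_{23},\quad\fz(4)=\End V_3 .\]
The bracket with $\mathrm{id}_{V_2}\in\fz(2)$ maps $\fz(1)$ to $\fz(3)$ with kernel $H_{12}$. This kernel is non-degenerate of dimension $2ab$, so it meets $\Lambda$ in dimension at most $ab$. As $\dim\Lambda=ab+b(a+1)$, the map $\Lambda\lra\fz/\fz(4)$ induced by $\ad y$ has rank at least $b(a+1)$ for general $y\in\fz(2)$, and also for general $y\in\fw$. It thus suffices to show that $\fz(4)\subseteq[y,\fw]$ for general $y$ in one of these two spaces.

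Let $a\ge1$. Take $y=T+A\in\fz(2)$, where $T\in\End V_3$ is diagonal with distinct entries and the image of $A\in\Hom(V_1,V_3)$ contains $(1,\ldots,1)$. Then
\[ [y,\fz(2)]\supseteq[T,\End V_3]+A\circ\Hom(V_3,V_1)=\fz(4),\]
and the same surjectivity holds for general $y\in\fz(2)$. Next let $a=0$ and $b\ge1$. A general $y\in\fw$ has a non-zero component in $\fz(1)=H_{23}$, so $[y,\fz(3)]$ is the line $\fz(4)$. This proves \eqref{eq:A}, unless $a=b=0$. That is the excluded case $n=3$.

\subsection{Groups of type $D_n$ with $n$ odd}\label{S:D}
Here $\dim B=2\nu+1$, so $\delta_1+\delta_3\le2\nu+1$ and $\delta_2\le w(x)\le\nu$. Our assumption forces $\delta_2=w(x)=\nu$. By Lemma \ref{Pre1}(1),
\[ \tfrac14(\theta(x)+n)+\sum_s\beta_sz_s=\tfrac12 .\]
As $L(5)$ is symplectic, $z_5$ is even. Thus $z_s=0$ for $s\ge5$, and $\theta(x)=2-n$. Blocks of even size occur in pairs, so the first condition excludes all blocks of size at least $4$. The second then reads $D^2+4m_2=4$, whence $m_2=0$.

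Consequently $\fw=\fz(2)\oplus\fz(4)$ and $\kappa(x)=\nu+z_4$, where
\begin{equation}\label{eq:D} \fz(2)=S^2V_3\oplus(V_3\otimes V_1),\qquad\fz(4)={\textstyle\bigwedge^2}V_3. \end{equation}
The bracket on $S^2V_3$ is the commutator of symmetric matrices. If $y$ is diagonal with distinct entries, then $[y,S^2V_3]=\fz(4)$. Theorem \ref{Cv2}(2) gives $\dim Y\le3\nu$, a contradiction.

\subsection{Groups of type $E_6$}
We have $\dim B=42$ and $\dim Y\ge61$, so that $\dim\fz_+\ge w(x)\ge19$. By the table of centralizers in \cite[(13.1)]{Ca}, exactly seven orbits have $\dim\fz_+\ge19$. They all meet the subalgebra $\fsl(A_1)\oplus\fsl(A_2)\oplus\fsl(A_3)$, where $\dim A_i=3$. Its complement in $\fg$ is $Q\oplus Q^*$, with $Q:=A_1\otimes A_2\otimes A_3$. The Clebsch--Gordan rule gives the following data.
\[ \begin{array}{l|ccccc|cc}
\text{orbit}&z_1&z_2&z_3&z_4&z_5&w(x)&\kappa(x)\\ \hline
\mathsf{A}_1&20&1&0&0&0&11&11\\
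2\mathsf{A}_1&16&8&0&0&0&16&16\\
3\mathsf{A}_1&16&9&2&0&0&19&20\\
\mathsf{A}_2&0&19&0&1&0&20&21\\
\mathsf{A}_2+\mathsf{A}_1&8&8&6&1&0&19&23\\
\mathsf{A}_2+2\mathsf{A}_1&8&9&4&3&0&20&25\\
2\mathsf{A}_2+\mathsf{A}_1&6&5&4&4&2&18&27
\end{array}\]
We need $w(x)\ge19$ and $\kappa(x)+2w(x)\ge61$, which leaves three orbits. For $\mathsf{A}_2$ and $\mathsf{A}_2+\mathsf{A}_1$ we have $\kappa(x)+2w(x)=61$. Hence $\delta_2=w(x)$, and $\fw$ is abelian by Theorem \ref{Cv2}(2). This is impossible, because abelian subalgebras of $\fu$ have dimension at most $16$ (Malcev's theorem; see \cite{PS} for positive characteristic).

Let $x$ be of type $\mathsf{A}_2+2\mathsf{A}_1$. We need two properties of its centralizer.

\medskip
(a) {\it If $\xi\in\fz^*$ is non-zero on $\fz(4)$, then $\xi([\,,])$ has rank at least $4$ on $\fz(2)$.}

\smallskip\noindent
The element $x$ lies in a Levi subalgebra of type $D_5$, where it has Jordan type $(3^3,1)$. Comparing dimensions, we see that $\fz(2)$ and $\fz(4)$ are given by \eqref{eq:D}, with $\dim V_3=3$ and $\dim V_1=1$. The two summands of $\fz(2)$ commute with each other, and the brackets within each of them span $\fz(4)$. So each contributes at least $2$ to the rank.\hfill$\diamond$

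\medskip
(b) {\it The subspace $[\Lambda,\fz(2)]\subseteq\fz(3)$ has dimension at least $2$.}

\smallskip\noindent
Take $x$ regular in $\fsl(A_1)$ and minimal in $\fsl(A_2)$ and $\fsl(A_3)$. Let $a\in A_1$ span the kernel of $x$. Choose weight bases $b_+,b_0,b_-$ of $A_2$ and $c_+,c_0,c_-$ of $A_3$ with $xb_-=b_+$ and $xc_-=c_+$. The matrices $\mathrm{diag}(s,s^{-2},s)$ in $\SL(A_2)$ and $\SL(A_3)$ generate a two-dimensional torus centralizing $x$ and $\lambda$. Its eight weights on $\fz(1)$ are $\pm(3,0)$, $\pm(0,3)$, $\pm(1,-2)$, $\pm(-2,1)$.

If some Lagrangian violates (b), then by Borel's fixed point theorem a torus-stable one does. Such a Lagrangian contains one of the two elements $v:b_0\mapsto b_+$ and $v':b_-\mapsto b_0$ of $\fsl(A_2)$. Now
\[ v(a\otimes b_0\otimes c_0)\ne0,\qquad v'\big(a\otimes(b_+\otimes c_--b_-\otimes c_+)\big)\ne0,\]
so both $v$ and $v'$ act non-trivially on $\fz(2)\cap Q$. The same computation applies to $Q^*$, with the roles of $v$ and $v'$ exchanged. Thus $[\Lambda,\fz(2)]$ meets both $Q$ and $Q^*$ non-trivially.\hfill$\diamond$

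\medskip\noindent
We claim that $\rho+\codim\Sigma_\rho(\fw)\ge5$ for all $\rho$. This is clear for $\rho\ge6$. For $\rho=4$ it follows from Lemma \ref{Cv1}(1), as $\dim\fw=20$ and $\tau=17$. For $\rho=2$ it follows from (a), and for $\rho=0$ from (a) and (b). By Lemmas \ref{Pre3}(2) and \ref{Cv1}(3), $\delta_2+\delta_3\le35$. Hence $\dim Y\le60$, and the proof of Proposition \ref{Asg1} is complete.

\subsection{Proof of Theorem A}\label{S:PfA}
In Bourbaki's numbering, select the simple root $\alpha_j$ as follows: $j=\lceil n/2\rceil$ for $A_n$ and $B_n$; \ $j=n$ for $C_n$; \ $j=\lfloor n/2\rfloor$ for $D_n$; \ $j=2$ for $E_6,E_7,G_2$; \ $j=1$ for $E_8,F_4$. In each case $\alpha_j$ has coefficient at most $2$ in the highest root, and coefficient $1$ in exactly $\nu$ roots. The nilradical of the corresponding maximal parabolic subalgebra is therefore $\fm=\fm_1\oplus\fm_2$, with $\dim\fm_1=\nu$ and $[\fm,\fm]\subseteq\fm_2$.

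(1) The variety $\cC_3(\fm)\subseteq\fm^3$ is defined by $3\dim\fm_2$ equations, so each of its components has dimension at least $3\nu$. Proposition \ref{Asg1} gives the opposite bound.

(2) By Lemma \ref{Pre3}(1), a component $Y$ of $\cC_r(\fu)$ satisfies $\dim Y\le\frac r3\dim Y_3\le r\nu$. In types $A$ and $C$ we have $\fm_2=0$, so that $\fm^r\subseteq\cC_r(\fu)$.

(3) The bound is Corollary \ref{Cv3}. In type $C_n$, the conjugates of $\fm$ are parametrized by the Lagrangian subspaces of $k^{2n}$, which form a variety of dimension $\nu=\frac12\dim B$. A general element of $\fm$ has the Lagrangian subspace as its kernel. Hence $\dim G.\fm^r=(r+1)\nu$. \qed

\section{Orthogonal groups of large rank}
In this section we prove Theorem B. Let $\fg=\fso(V)$, where $V$ has dimension $2n+\varepsilon$ and form $(\,,)$. Put $M:=\binom n2$. To treat both varieties at once, we set $\eta:=1$ for $\cC_r(\fu)$ and $\eta:=2$ for $\cC_r(\cN)$. Thus $r\ge3+\eta$, and the asserted dimension is
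\[ f:=\eta(M+\varepsilon n)+(r-1)(M+\varepsilon).\]
All constants implied by the symbol $O$ are absolute, and $n$ is large.

\subsection{The lower bound}
The maximal isotropic subspaces $E\subseteq V$ form a variety of dimension $M+\varepsilon n$. The stabilizer of $E$ has nilradical $\bigwedge^2E$ if $\varepsilon=0$, and $E\oplus\bigwedge^2E$ if $\varepsilon=1$. Consider all $r$-tuples in this nilradical, subject for $\varepsilon=1$ to the condition that their components in $E$ span at most a line. These tuples commute, and they form an irreducible variety of dimension $rM+\varepsilon(n+r-1)$. A general one has common kernel $E$. Fixing $E$, or letting it vary, gives the lower bound $f$ for $\eta=1$ and $\eta=2$, respectively.

\subsection{The upper bound}
Suppose that $Y$ is a component with $\dim Y>f$, and let $x\in Y_1$ be general. We write $\kappa=\kappa(x)$ and $w=w(x)$, and recall that $\delta_1\le\eta\kappa$. Decompose the $\SL_2$-module $V$ orthogonally as
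\[ V=V_1\oplus V'\oplus V'',\]
where $V_1$ consists of $c$ Jordan blocks of size $1$, $V'$ of $b$ blocks of size $2$, and $V''$ of $a$ larger blocks. Define $e\ge a$ by $\dim V''=2a+e$, and put
\[ \mu:=\tbinom b2+b\big(\tfrac c2+a\big).\]

\medskip
(a) {\it We have $e=O(1)$, $c=O(\sqrt n)$ and $b=n-O(\sqrt n)$. Up to errors $O(\sqrt n)$,}
\[ \kappa=\mu+be,\qquad w\le\mu+\tfrac12be,\qquad\mu\le M-\tfrac12b(e-\varepsilon).\]

\smallskip\noindent
We first note that $\eta\kappa+\delta_2+\cdots+\delta_{3+\eta}\ge(2+2\eta)M$. If $\delta_{3+\eta}\ge M$, this follows from $\kappa\ge w\ge\delta_2\ge\cdots$. Otherwise all later increments are less than $M$, and it follows from $\dim Y\ge(r-1+\eta)M$. Inserting $\delta_2\le w$ and $\delta_s\le\dim B-\kappa\le2M+2n-\kappa$ for $s\ge3$, we find $\kappa-w\le6n$. Inserting $\delta_s\le w$ for all $s\ge2$, we then find $w\ge M-2n$. By Lemma \ref{Pre1}, $\theta(x)\le\dim\fg-4w=O(n)$, so $D^2=O(n)$.

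Every constituent $L(s)$ of $\fg=\bigwedge^2V$ makes a non-negative contribution to $\kappa-w$. For $s\ge3$ the contribution is $\frac s2-1\ge\frac18\dim L(s)$. The constituents of $V''\otimes V''$ with $s\le2$ have total dimension at most $4a^2\le\frac49(\dim V'')^2$. Hence
\[ \dim{\textstyle\bigwedge^2}V''-\tfrac49(\dim V'')^2\le48n,\]
and $\dim V''=O(\sqrt n)$. As $c\le|D|+a$, the claims about $c$ and $b$ follow.

The tensor product of $V'$ with a block of size $i\ge3$ is a sum of $b$ copies of $L(i)\oplus L(i-2)$. It contributes $b(i-1)$ to $\kappa$ and at least $\frac12b(i-2)$ to $\kappa-w$. Therefore $\frac12be\le\kappa-w\le6n$, and $e=O(1)$. The summands $\bigwedge^2V'$ and $V'\otimes V_1$ contribute $\binom b2$ and $\frac12bc$ to $\kappa$, while $\bigwedge^2(V_1\oplus V'')$ contributes $O(\sqrt n)$. This proves the statements about $\kappa$ and $w$. Finally, $M\ge\binom b2+b(n-b)$ and $n-b=\frac c2+a+\frac12(e-\varepsilon)$.\hfill$\diamond$

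\medskip
Let $V'=E^-\oplus E^+$ be the decomposition into the weight spaces of weights $\mp1$, so that $x:E^-\lra E^+$ is bijective. Let $K_i$ be the kernel of $x^i$ on $V_1\oplus V''$. An element $y\in\fz_+$ is given by three independent data:
\begin{itemize}
\item a skew map $T_y:E^-\lra E^+$;
\item a linear map $\varphi_y:E^-\lra K_2$;
\item an element $y^\flat\in\fz_+\cap\fso(V_1\oplus V'')$, a space of dimension $O(\sqrt n)$.
\end{itemize}
We write $\bar\varphi_y:E^-\lra K_2/K_1\cong k^a$ for the induced map. If a skew map $T$, viewed as an element of $\fz(2)$, commutes with $y$, then $\bar\varphi_y\circ x^{-1}\circ T=0$. So, with $s:=\rk\bar\varphi_y$,
\begin{equation}\label{eq:T} \dim\{T \ ; \ [y,T]=0\}\le\tbinom{b-s}2=\tbinom b2-sb+O(1). \end{equation}

\medskip
(b) {\it We have $\delta_3\le\mu+O(\sqrt n)$.}

\smallskip\noindent
Let $y$ be general in a component $Z$ of $Z_x$, so that $s=\rk\bar\varphi_y$ is maximal on $Z$. By Lemma \ref{Pre3}(3), it suffices to bound the dimension of $T_yZ\cap C_\fg(y)$. We impose four successive conditions on an element $z$ of this space.

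The condition $z^\flat=0$ has codimension $O(\sqrt n)$. The condition $\bar\varphi_z=0$ has codimension at most $s(b+a-s)$, since $\bar\varphi_z$ is tangent at $\bar\varphi_y$ to the variety of maps of rank at most $s$. The components of degree one of the remaining $z$ form an isotropic subspace of the non-degenerate space $\Hom(E^-,V_1)\subseteq\fz(1)$, by Lemma \ref{Pre2}(2). Their vanishing thus has codimension at most $\frac12bc$. After that, $\varphi_z=0$ has codimension at most $ba$. What is left is bounded by \eqref{eq:T}, and the total is $\mu+O(\sqrt n)$.\hfill$\diamond$

\medskip
(c) {\it We have $\varepsilon=1$ and $e\le2$.}

\smallskip\noindent
Since $\dim Y\le\eta\kappa+\delta_2+(r-2)\delta_3$ and $b\le n$, steps (a) and (b) give
\begin{equation}\label{eq:f} 0<\dim Y-f\le(\delta_2-M)-\tfrac12(r-2-\eta)(e-\varepsilon)b+O(r\sqrt n). \end{equation}
Here $\delta_2-M\le\frac12\varepsilon b+O(\sqrt n)$ and $r-2-\eta\ge\max(1,r/5)$. For large $n$ this forces $e\le2\varepsilon$. If $\varepsilon=e=0$, then $\kappa=w=\binom b2+b(n-b)\le M$, so that $\dim Y\le f$.\hfill$\diamond$

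\medskip
Blocks of size $4$ occur in pairs, so $V''$ now consists of $e$ blocks of size $3$. The zero weight space $V^0$ of $V$ has odd dimension $c+e=:2j+1$, and $n=b+e+j$. We have $\fz(1)=\Hom(E^-,V^0)$. Let $\phi_y$ denote the component of $y\in\fz_+$ in this space.

\medskip
(d) {\it We have $e\le1$. For every $y\in Z_x$, we have $\bar\varphi_y=0$, and the image of $\phi_y$ is a totally isotropic subspace of $V_1$.}

\smallskip\noindent
The group $\Sp(E^-)$ centralizes $x$ and $\lambda$. Hence $\omega_x|_{\fz(1)}$ is the tensor product of the symplectic form on $(E^-)^*$ with a non-degenerate symmetric form $(\,,)'$ on $V^0$. On $V_1$, this is a non-zero multiple of $(\,,)$, because the invariant form on $V'\otimes V_1\subseteq\fg$ is a multiple of the product form.

The components of the cone $\{y\in\fz \ ; \ x+ky\subseteq\overline{G.x}\}$ are $\Sp(E^-)$-stable. Their tangent spaces at $y$ thus contain $y$ and $[u,y]$ for all $u\in\mathfrak{sp}(E^-)$. By Lemma \ref{Pre2}(2), the identity $\omega_x(y,[u,y])=0$ holds on the whole cone, and in particular on $Z_x$. It says that $\phi_y$ has totally isotropic image for $(\,,)'$. Such maps form a variety of dimension at most $bj+\binom{j+1}2$. Moreover,
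\[ bj+\tbinom{j+1}2+\dim\fz(\ge2)=\tbinom b2+b(e+j)+\tbinom{j+1}2+O(\sqrt n)=M+O(\sqrt n).\]
Thus $\delta_2\le M+O(\sqrt n)$, and \eqref{eq:f} excludes $e=2$.

Suppose that $e=1$ and that $\bar\varphi_y\ne0$ for general $y$ in a component $Z$ of $Z_x$. Then $\phi_y$ is a smooth point of the closure of $\phi(Z)$, so the projection of $T_yZ$ to $\fz(1)$ has dimension at most $bj+\binom{j+1}2$. Lemma \ref{Pre3}(3) and \eqref{eq:T} give $\delta_3\le M-b+O(\sqrt n)$. As $\kappa\le M+n+O(\sqrt n)$, we obtain $\dim Y-f\le-(r-2)b+O(r\sqrt n)<0$. This contradiction shows that $\bar\varphi$ vanishes on $Z_x$, which means that each $\phi_y$ takes values in $V_1$.\hfill$\diamond$

\medskip
We finish with an exact count. Put $M':=\binom{b+e}2+(b+e)j=M-\binom j2$. Direct calculation gives $\kappa=M'+\frac b2$ for $e=0$, and $\kappa=M'+n$ for $e=1$. So $\kappa\le M+n$, and we arrive at a contradiction if the fiber $\Phi$ of $Y\lra Y_1$ over $x$ has dimension at most $(r-1)(M+1)$.

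Let $(y_2,\ldots,y_r)\in\Phi$ and $\phi_i:=\phi_{y_i}$. All linear combinations of the $y_i$ lie in $Z_x$, so (d) gives
\[ (\phi_iv,\phi_lv')+(\phi_lv,\phi_iv')=0\qquad(v,v'\in E^-).\]
The equation $([y_i,y_l]v,v')=0$ says that these two summands are equal. Hence all $\phi_i$ take values in one totally isotropic subspace $J\subseteq V_1$ of dimension $j$.

If $e=0$, then $\dim V_1=2j+1$, and $J$ depends on $\binom{j+1}2$ parameters. Since $r\ge4$,
\[ \dim\Phi\le(r-1)M'+\tbinom{j+1}2\le(r-1)(M+1).\]

If $e=1$, then $\dim V_1=2j$, and $J$ depends on $\binom j2$ parameters. Let $v_0\in V''$ be a non-zero vector of weight $-2$, and let $u_i$ be the component of $y_iv_0$ in $V_1$. Once $\phi_i$ and $u_i$ are fixed, $y_i$ depends on $\binom b2+b+1$ parameters. Since $\bar\varphi_{y_i}=0$, the vector $y_iv_0$ has no component in $E^-$, and $([y_i,y_l]v_0,v)=0$ becomes
\[ (u_i,\phi_lv)=(u_l,\phi_iv)\qquad(v\in E^-).\]
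Fix $J$. The families $(\phi_i,u_i)_i$ with all $u_i\in J$ depend on $(r-1)(bj+j)$ parameters. If some $u_i\notin J$, then $u_i$ is not orthogonal to $J$, and the above equations impose at least $(r-2)b$ independent linear conditions on the $\phi_l$. These families depend on at most
\[ (r-1)(bj+2j)-(r-2)b\le(r-1)(bj+j)\]
parameters, as $j=O(\sqrt n)$. Altogether,
\[ \dim\Phi\le(r-1)(M'+1)+\tbinom j2\le(r-1)(M+1).\]
This proves Theorem B. \qed

\section{Frobenius kernels and the variety $\A(r,\fu)$}
We now deduce the Corollary stated in the introduction.

\begin{proof} (1) For an algebraic group $H$, the spectrum of $\mathrm{H}^{\rm ev}(H_{(r)},k)$ is homeomorphic to the scheme of homomorphisms $\mathbb{G}_{a(r)}\lra H$, by \cite[Thm.\ 5.2]{SFB}. For $H=B$, all such homomorphisms factor through $U$. Since $\Char(k)>h$, all elements of $\cN$ satisfy $x^{[p]}=0$, and both $U$ and $G$ have exponential maps. By \cite{So}, these induce bijective morphisms from $\cC_r(\fu)$ and $\cC_r(\cN)$ onto the respective varieties of homomorphisms. So the Krull dimensions in question are $\dim\cC_r(\fu)$ and $\dim\cC_r(\cN)$.

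(2) The linearly independent tuples form an open subset of $\cC_r(\fu)$, which maps onto $\A(r,\fu)$ with fibers isomorphic to $\GL_r$. Theorem A thus gives $\dim\A(r,\fu)\le r\nu-r^2$ for $3\le r\le\nu$. In types $A$ and $C$, the Grassmannian of the abelian ideal $\fm$ of Section \ref{S:PfA} attains this bound.

For $r=3$ and any type, every component of $\cC_3(\fm)$ has dimension at least $3\nu$. It therefore suffices to find one abelian subalgebra of $\fm$ of dimension $3$. In type $B_2$ we take $\fm$ itself. In all other cases $\dim\fm\ge4$. A maximal abelian ideal $\fa$ of the nilpotent algebra $\fm$ is its own centralizer, so that $\dim\fm\le\dim\fa+\binom{\dim\fa}2$. Hence $\dim\fa\ge3$. \end{proof}

\end{document}
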